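\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}

\theoremstyle{plain}
\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}
\newtheorem{mcor}[mtheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Shrinkers on resolutions of K\"ahler cones]{A short proof that shrinking K\"ahler-Ricci solitons on resolutions of K\"ahler cones are asymptotically conical}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Conlon-Deruelle and Li-Zhang that a complete shrinking gradient K\"ahler-Ricci soliton on a resolution of a K\"ahler cone has quadratic curvature decay. The main step is one application of the maximum principle on a compact region of space-time. It requires no integral estimates, no a priori growth estimates for holomorphic functions, and no birational geometry.
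\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Overview}
A \emph{complete shrinking gradient K\"ahler-Ricci soliton}, or \emph{shrinker}, is a triple $(M,g,X)$ consisting of a connected complex manifold $M$, a complete K\"ahler metric $g$, and a real holomorphic vector field $X=\nabla^g f$ such that
\begin{equation}\label{soliton}
\Ric(g)+\operatorname{Hess}_g(f)=g.
\end{equation}
The real-valued function $f$ is the \emph{soliton potential}. Shrinkers move under the K\"ahler-Ricci flow by scaling and biholomorphisms, and they arise as blow-up limits at Type I singularities \cite{EMT}.

Among non-compact shrinkers, the best understood are those with \emph{quadratic curvature decay}, meaning that for a fixed point $p\in M$,
\begin{equation}\label{decay}
\sup_{x\in M}|\Rm(g)|_g(x)\,d_g(p,x)^2<\infty.
\end{equation}
Conlon-Deruelle-Sun \cite{CDS} showed that such a shrinker is asymptotically conical and lives on a resolution of a K\"ahler cone. Conversely, Conlon-Deruelle \cite{CD} proved that every shrinker on such a resolution satisfies \eqref{decay}. This also follows from a criterion of Li-Zhang \cite[Theorem 1.4]{LZ}, which appeared in the same month. The purpose of this article is to give a simpler proof of this converse.

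\subsection{Main results}
The following statement is \cite[Theorem A]{CD}. It makes no assumption on the curvature, or on how $X$ is related to the given cone.

\begin{mtheorem}[Asymptotics of shrinkers on resolutions of cones]\label{thmA}
Let $\pi:M\to C_0$ be a resolution of a K\"ahler cone and let $(M,g,X)$ be a complete shrinking gradient K\"ahler-Ricci soliton. Then $g$ has quadratic curvature decay. Equivalently, $g$ is asymptotically conical.
\end{mtheorem}

Esparza \cite[Theorem 1.1]{Esp} proved that any two asymptotically conical shrinkers on the same complex manifold differ by a biholomorphism. As in \cite{CD,LZ}, this has an immediate consequence.

\begin{mcor}[Uniqueness]\label{corB}
Any two shrinkers on a resolution of a K\"ahler cone differ by pullback by a biholomorphism.
\end{mcor}

We use only one property of the resolution. For a complex manifold $M$ of dimension $n$, set
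\[
M^\circ:=\{x\in M : dh_1\wedge\dots\wedge dh_n\neq0\text{ at $x$ for some }h_1,\dots,h_n\in\mathcal{O}(M)\}.
\]
Theorem \ref{thmA} will be deduced from the next result, which is a form of the criterion of Li-Zhang.

\begin{mtheorem}[A criterion for quadratic curvature decay]\label{thmC}
Let $(M,g,X)$ be a non-compact shrinker such that $M\setminus M^\circ$ is compact. Then $g$ has quadratic curvature decay.
\end{mtheorem}

Both earlier proofs begin with the work of Sun-Zhang \cite{SZ}, which rests on a boundedness theorem of Birkar. Conlon-Deruelle use it to know that the zero set of $X$ is compact. They then build a background metric adapted to $X$ and estimate the solution of a complex Monge-Amp\`ere equation by a series of weighted $L^2$ maximum principles. Li-Zhang use it to obtain holomorphic functions that are homogeneous with respect to $X$. They prove that these functions lie in a weighted $L^2$ space, and combine a local mean value inequality with a barrier argument to bound their growth. The growth bound justifies a maximum principle on the non-compact manifold, which gives a Schwarz lemma for the self-similar K\"ahler-Ricci flow $(g_t)_{t\in[-1,0)}$.

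Our proof is closest to that of Li-Zhang, and from the Schwarz lemma onwards it follows their scheme. A lower bound on $g_t$ and the monotonicity of the volume form give a two-sided bound on $g_t$. Interior estimates then bound the curvature, and self-similarity carries this bound from one level set of $f$ out to infinity.

What is new is the route to the Schwarz lemma. Let $v$ be the real part of a homogeneous holomorphic function. We observe that for a suitable cut-off function $\eta$ built from the soliton potential and a suitable constant $A$, the quantity
\[
\eta^3|\nabla v|^2+A\eta v^2
\]
is a subsolution of the heat equation on $\{\eta\geq0\}$, and it vanishes where $\eta=0$. The ordinary maximum principle therefore bounds $|\nabla v|_{g_t}$ up to time zero (Proposition \ref{key}). This replaces the integrability, mean value, barrier and non-compact maximum principle steps of \cite{LZ}. We also have no need of \cite{SZ}: Fourier series supply the homogeneous functions, and the compactness of the zero set of $X$ follows from the estimates.

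The devices involved are classical. Adding $v^2$ to $|\nabla v|^2$ is Bernstein's method, cut-off functions of this shape were used for mean curvature flow by Ecker-Huisken \cite{EH}, and localisation by the soliton potential is taken from Li-Wang \cite{LW}. The interior curvature estimate that we need is contained in the work of Sherman-Weinkove \cite{ShW}. We include a proof of it, so that the proof of \eqref{decay} relies only on the standard facts of Section \ref{prelim} and on well-known evolution equations.

\section{Preliminaries}\label{prelim}

Throughout, $n$ denotes the complex dimension of $M$ and $J$ its complex structure. Laplacians and scalar curvatures are the Riemannian ones. The letters $c$ and $C$ denote positive constants that are independent of time and may change from line to line.

\subsection{K\"ahler cones}\label{cones}
A \emph{K\"ahler cone} is a manifold $\R^+\times L$, with $L$ compact and connected, equipped with a complex structure for which a metric of the form $g_0=dr^2+r^2g_L$ is K\"ahler. Adding the apex $o$ gives a normal affine variety $C_0\subset\C^N$ that is smooth away from $o$ \cite[\S3.1]{vC}. A \emph{resolution} is a proper holomorphic map $\pi:M\to C_0$ from a connected complex manifold that is a biholomorphism over $C_0\setminus\{o\}$.

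The $N$ components of $\pi$ are holomorphic functions on $M$, and they define an immersion away from the compact set $\pi^{-1}(o)$. Since $M^\circ$ is open, it follows that
\begin{equation}\label{cocompact}
\text{$M\setminus M^\circ$ is compact whenever $M$ is a resolution of a K\"ahler cone.}
\end{equation}

\subsection{Asymptotically conical shrinking K\"ahler-Ricci solitons}
A complete K\"ahler manifold $(M,g)$ is \emph{asymptotically conical} if there is a biholomorphism $\Phi$ from the complement of a compact set in some K\"ahler cone $(C_0',g_0')$ onto the complement of a compact set in $M$, and some $\varepsilon>0$, such that
\[
|(\nabla^{g_0'})^k(\Phi^*g-g_0')|_{g_0'}=O(r^{-\varepsilon-k})\qquad\text{for all $k\geq0$}.
\]
This clearly implies \eqref{decay}. The equivalence of the two conclusions of Theorem \ref{thmA} is then the following result, which we use for no other purpose.

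\begin{theorem}[{\cite[Theorem A]{CDS}}]\label{cds}
A non-compact shrinker satisfying \eqref{decay} is asymptotically conical, with $\varepsilon=2$.
\end{theorem}

\subsection{Properties of shrinking K\"ahler-Ricci solitons}
Let $(M,g,X)$ be a non-compact shrinker with scalar curvature $R_g$. The following facts hold with no curvature assumption.
\begin{enumerate}[label=(\roman*)]
\item The vector field $X$ is complete and $R_g\geq0$ \cite{Zha}.
\item After adding a constant to $f$, we have \cite[Chapter 4]{CLN}
\begin{equation}\label{identities}
R_g+\Delta_gf=2n,\qquad R_g+|X|_g^2=2f.
\end{equation}
We always normalise $f$ in this way, so that $f\geq0$.
\item For fixed $p\in M$, there exists $C>0$ such that \cite[Theorem 1.1]{CZ}
\begin{equation}\label{growth}
d_g(p,x)^2\leq C(1+f(x))\qquad\text{for all $x\in M$}.
\end{equation}
In particular, $f$ is proper and attains its minimum.
\end{enumerate}
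By \eqref{soliton}, $\operatorname{Hess}_g(f)$ is $J$-invariant. The real holomorphic vector field $JX$ is therefore Killing, hence also complete.

\section{Set-up of the K\"ahler-Ricci flow}

From now on, $(M,g,X)$ is a non-compact shrinker.

\subsection{Homogeneous holomorphic functions}
We call $h\in\mathcal{O}(M)$ \emph{homogeneous} if $X\cdot h=\lambda h$ for some $\lambda\in\R$. The real and imaginary parts of such a function are pluriharmonic and satisfy the same equation.

\begin{lemma}[Homogeneous coordinates]\label{coordinates}
For every $x\in M^\circ$, there exist homogeneous functions $h_1,\dots,h_n\in\mathcal{O}(M)$ that form a coordinate system near $x$.
\end{lemma}

\begin{proof}
The flow of $JX$ consists of holomorphic isometries that fix a minimum point of $f$. The isometries fixing a given point form a compact Lie group \cite[Chapter VI, Theorem 3.4]{KN}. The closure of the flow in this group is therefore a torus $T$, and it acts holomorphically on $M$. For $h\in\mathcal{O}(M)$ and a character $\chi$ of $T$, set
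\[
h_\chi:=\int_T\overline{\chi(\theta)}\,(h\circ\theta)\,d\theta\in\mathcal{O}(M).
\]
Then $h_\chi\circ\theta=\chi(\theta)h_\chi$ for all $\theta\in T$, so that $JX\cdot h_\chi=i\lambda h_\chi$ for some $\lambda\in\R$. The Cauchy-Riemann equations give $X\cdot h_\chi=\lambda h_\chi$, and so $h_\chi$ is homogeneous.

Suppose that $\xi\in T_xM$ is annihilated by the differential of every homogeneous function. For each $h\in\mathcal{O}(M)$, the Fourier coefficients of the continuous function $\theta\mapsto d(h\circ\theta)(\xi)$ on $T$ are the numbers $dh_\chi(\xi)=0$. This function therefore vanishes, and in particular $dh(\xi)=0$. As $x\in M^\circ$, we conclude that $\xi=0$. The differentials of the homogeneous functions thus span $\Lambda^{1,0}_xM$, and we may choose $n$ of them that are linearly independent.
\end{proof}

\subsection{The self-similar solution}
For $t\in[-1,0)$, let $\psi_t$ be the flow of $X$ at time $-\frac12\log|t|\in[0,\infty)$, and set
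\[
g_t:=|t|\,\psi_t^*g,\qquad F(\cdot,t):=|t|\,f\circ\psi_t.
\]
The metrics $g_t$ are K\"ahler with respect to $J$. By \eqref{soliton}, they solve the K\"ahler-Ricci flow $\partial_tg_t=-\Ric(g_t)$ with $g_{-1}=g$. Unless indicated otherwise, norms and covariant derivatives are now those of $g_t$. We write $\Box:=\partial_t-\frac12\Delta_{g_t}$, so that
\[
\Box(uw)=u\,\Box w+w\,\Box u-\langle\nabla u,\nabla w\rangle.
\]

The function $F$ satisfies the following well-known relations; cf.~\cite{LW}.

\begin{lemma}\label{potential}
On $M\times[-1,0)$, we have
\[
\nabla F=X,\qquad |X|^2\leq2F,\qquad \Box F=-n,\qquad 0\leq F\leq f.
\]
\end{lemma}

\begin{proof}
Since $\psi_t$ preserves $X$, we have $\nabla F=\psi_t^*X=X$. By \eqref{identities} and $R_g\geq0$, we also have $|X|^2=|t|\,|X|_g^2\circ\psi_t\leq2F$. Again by \eqref{identities},
\[
\partial_tF=\left(-f+\tfrac12|X|_g^2\right)\circ\psi_t=-\tfrac12R_g\circ\psi_t,\qquad \tfrac12\Delta_{g_t}F=n-\tfrac12R_g\circ\psi_t.
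\]
Hence $\Box F=-n$ and $\partial_tF\leq0$. The latter gives $F\leq F(\cdot,-1)=f$.
\end{proof}

Along any K\"ahler-Ricci flow, a time-independent real pluriharmonic function $v$ is harmonic at every time, and $\partial_t|\nabla v|^2=\Ric(\nabla v,\nabla v)$. Together with the Bochner formula, this gives
\begin{equation}\label{bochner}
\Box v^2=-|\nabla v|^2,\qquad \Box|\nabla v|^2=-|\nabla^2v|^2.
\end{equation}

\section{Curvature estimates}

\subsection{Gradient bounds}
The next proposition is the main step. Its difficulty is that the sets $\{F(\cdot,t)\leq b\}$ are not known to stay in a fixed compact set as $t\to0$. We thus have no bound on $v$ over these sets with which to start the usual Bernstein estimate. Homogeneity allows us to estimate $v$ and $\nabla v$ together.

\begin{prop}[Gradient bound]\label{key}
Let $v$ be a real pluriharmonic function on $M$ with $X\cdot v=\lambda v$ for some $\lambda\in\R$. For every $b>0$, there exists $C>0$ such that
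\[
v^2+|\nabla v|^2\leq C\qquad\text{on $\{F\leq b\}\subset M\times[-1,0)$}.
\]
In particular, $|\nabla v|$ is bounded on $K\times[-1,0)$ for every compact set $K\subset M$.
\end{prop}

\begin{proof}
Set $k:=n+2|\lambda|$ and $a:=b+k+1$, and define
\[
\eta:=a-F-k(t+1).
\]
By Lemma \ref{potential}, $\nabla\eta=-X$ and $\Box\eta=-2|\lambda|$. We work on the set $\{\eta\geq0\}$, where $F\leq a$ and hence $|X|^2\leq2a$.

Since $X\cdot v^2=2\lambda v^2$, the first identity in \eqref{bochner} gives
\begin{equation}\label{first}
\Box(\eta v^2)=-\eta|\nabla v|^2-2|\lambda|v^2+2\lambda v^2\leq-\eta|\nabla v|^2.
\end{equation}
Since $\Box\eta^3=3\eta^2\,\Box\eta-3\eta|X|^2\leq0$, the second identity gives
\begin{equation}\label{second}
\begin{split}
\Box(\eta^3|\nabla v|^2)&\leq-\eta^3|\nabla^2v|^2+6\eta^2\,\nabla^2v(X,\nabla v)\\
&\leq9\eta|X|^2|\nabla v|^2\leq18a\,\eta|\nabla v|^2.
\end{split}
\end{equation}
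Combining \eqref{first} and \eqref{second}, we find that
\[
Q:=\eta^3|\nabla v|^2+18a\,\eta v^2\qquad\text{satisfies}\qquad\Box Q\leq0\quad\text{on $\{\eta\geq0\}$}.
\]

Fix $\tau\in(-1,0)$ and let $\Omega:=\{\eta\geq0\}\cap(M\times[-1,\tau])$. If $(x,t)\in\Omega$, then $\psi_t(x)$ lies in the compact set $\{f\leq a/|\tau|\}$. Hence $\Omega$ is compact. For $\delta>0$, the function $Q-\delta(t+1)$ is a strict subsolution on $\Omega$, so it attains its maximum where $t=-1$ or where $\eta=0$. In the latter case $Q=0$. Letting $\delta\to0$, we obtain
\[
Q\leq\max_{\{f\leq a\}}Q(\cdot,-1)\qquad\text{on $\Omega$}.
\]
The right-hand side does not depend on $\tau$. On $\{F\leq b\}$ we have $\eta\geq1$, hence $v^2+|\nabla v|^2\leq Q$, and the estimate follows. The last assertion holds because $F\leq f$.
\end{proof}

\begin{remark}
The sharp growth bounds of \cite[Section 4]{LZ}, which are an input there, follow from Proposition \ref{key}. Given $y\in M$ with $f(y)\geq1$, apply it with $b=1$ at the point $(\psi_t^{-1}(y),t)$, where $t=-1/f(y)$. As $\psi_t^*v=|t|^{-\lambda/2}v$, this gives $v^2\leq Cf^{\lambda}$ and $|\nabla^gv|_g^2\leq Cf^{\lambda-1}$ on $\{f\geq1\}$. We will not need these bounds.
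\end{remark}

\subsection{Equivalence of the metrics}
We write $g_{\mathrm{Euc}}$ for the Euclidean metric of a holomorphic coordinate system.

\begin{corollary}[Two-sided bound]\label{equivalence}
Every point of $M^\circ$ lies in a holomorphic coordinate ball $B$ on which $C^{-1}g_{\mathrm{Euc}}\leq g_t\leq Cg_{\mathrm{Euc}}$ for all $t\in[-1,0)$.
\end{corollary}

\begin{proof}
Take the coordinates $h_1,\dots,h_n$ of Lemma \ref{coordinates}, and a ball $B$ about the point that is relatively compact in the coordinate chart. Proposition \ref{key} applies to the real and imaginary parts of each $h_j$. It bounds the trace of $g_t^{-1}$ in these coordinates, so that $g_t\geq C^{-1}g_{\mathrm{Euc}}$ on $B$.

Next, $\partial_t\log\det g_t=-R_{g_t}\leq0$, and so $\det g_t\leq\det g\leq C$ on $B$. The eigenvalues of $g_t$ are thus bounded from below and their product is bounded from above. Each of them is therefore bounded from above.
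\end{proof}

\subsection{Local curvature bounds}
The following lemma is a special case of the interior estimates of \cite{ShW}. With a flat reference metric the proof is brief. The form of the test function goes back to Shi \cite{Shi}.

\begin{lemma}[Interior estimate]\label{interior}
Let $(g_t)_{t\in[-1,0)}$ be a smooth solution of the K\"ahler-Ricci flow on a ball $B\subset\C^n$ with $C^{-1}g_{\mathrm{Euc}}\leq g_t\leq Cg_{\mathrm{Euc}}$. Then $|\Rm(g_t)|$ is bounded on $K\times[-1,0)$ for every compact set $K\subset B$.
\end{lemma}

\begin{proof}
Let $\Gamma=(\Gamma_{ip}^k)$ be the Christoffel symbols of $g_t$, viewed as the tensor that measures the difference from the flat connection. Using Hermitian norms, set
\[
S:=|\Gamma|^2,\qquad D:=\left(|\nabla^{1,0}\Gamma|^2+|\nabla^{0,1}\Gamma|^2\right)^{1/2}.
\]
Since $\nabla_{\bar\jmath}\Gamma_{ip}^k=-R_{i\bar\jmath p}{}^k$, we have $|\Rm|\leq CD$. The parabolic Calabi identity (\cite{PSS}; see also \cite[Proposition 3.2.8]{SoW}) has no error terms when the reference metric is flat. Together with the Cauchy-Schwarz inequality, it gives
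\[
\Box S=-D^2,\qquad|\nabla S|\leq C\sqrt{S}\,D.
\]

Let $v_1,\dots,v_{2n}$ be the real and imaginary parts of the coordinates $z^k$, and set $u:=\sum_\alpha|\nabla v_\alpha|^2\leq C$. As $\nabla^2z^k=-\Gamma_{ip}^k\,dz^i\otimes dz^p$, the sum $\sum_\alpha|\nabla^2v_\alpha|^2$ is uniformly comparable to $S$. Hence by \eqref{bochner},
\[
\Box u\leq-cS,\qquad|\nabla u|\leq C\sqrt{S}.
\]

Finally, set $P:=(1+|\Rm|^2)^{1/2}$, so that $|\nabla P|\leq|\nabla\Rm|$. Hamilton's inequality $\Box|\Rm|^2\leq-|\nabla\Rm|^2+C|\Rm|^3$ \cite[\S13]{Ham} gives $2P\,\Box P=\Box P^2+|\nabla P|^2\leq C|\Rm|^3$. Hence $\Box P\leq CD^2$.

For a constant $A>0$, the function $W:=P+(A+u)S$ therefore satisfies
\[
\Box W\leq CD^2-AD^2-cS^2+CSD,
\]
with $c$ and $C$ independent of $A$. Fix $A$ so large that the right-hand side is at most $-D^2-\frac{c}{2}S^2$. Since $W\leq C(1+D+S)$, we obtain
\[
\Box W\leq C-cW^2.
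\]

Choose $\zeta\in C_c^\infty(B)$ with $0\leq\zeta\leq1$ and $\zeta=1$ on $K$. The Laplacian $\frac12\Delta_{g_t}=g_t^{i\bar\jmath}\partial_i\partial_{\bar\jmath}$ has no first order terms, so $|\nabla\zeta|$ and $|\Delta_{g_t}\zeta^2|$ are uniformly bounded. Fix $\tau\in(-1,0)$ and consider a maximum point of $\zeta^2W$ on $B\times[-1,\tau]$. If it occurs at $t=-1$, then $\zeta^2W$ is bounded in terms of $g_{-1}$. Otherwise, at this point we have $\zeta\nabla W=-2W\nabla\zeta$ and
\[
0\leq\Box(\zeta^2W)=\zeta^2\,\Box W-\tfrac12W\Delta_{g_t}\zeta^2+4W|\nabla\zeta|^2\leq C-c\,\zeta^2W^2+CW.
\]
Multiplying by $\zeta^2$ shows that $\zeta^2W\leq C$. In both cases the bound is independent of $\tau$. As $|\Rm|\leq W$, the lemma follows.
\end{proof}

\subsection{Quadratic curvature decay}

\begin{proof}[Proof of Theorem \ref{thmC}]
By Corollary \ref{equivalence} and Lemma \ref{interior},
\begin{equation}\label{local}
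\sup_{K\times[-1,0)}|\Rm(g_t)|<\infty\qquad\text{for every compact set $K\subset M^\circ$}.
\end{equation}
By the definition of $g_t$, we also have
\begin{equation}\label{scaling}
|\Rm(g)|_g(\psi_t(x))=|t|\,|\Rm(g_t)|(x).
\end{equation}
Since $M\setminus M^\circ$ is compact, we can fix $b>0$ with $\{f\geq b\}\subset M^\circ$.

We first show that $X$ has no zeros in $\{f\geq b\}$. If $x$ were such a zero, then $\psi_t(x)=x$ for all $t$. Letting $t\to0$ in \eqref{scaling} and using \eqref{local} would give $\Rm(g)(x)=0$. Then $f(x)=0$ by \eqref{identities}, a contradiction.

Now let $y\in M$ with $f(y)\geq b$. The function $X\cdot f=|X|_g^2$ has a positive lower bound on the compact set $\{b\leq f\leq f(y)\}$. The backward flow line of $X$ from $y$ therefore reaches the compact set $\Sigma:=\{f=b\}\subset M^\circ$ in finite time. In other words, $y=\psi_t(x)$ for some $x\in\Sigma$ and $t\in[-1,0)$. Using \eqref{scaling} and $F\leq f$, we find that
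\[
f(y)\,|\Rm(g)|_g(y)=F(x,t)\,|\Rm(g_t)|(x)\leq b\sup_{\Sigma\times[-1,0)}|\Rm(g_t)|.
\]
The right-hand side is independent of $y$, and it is finite by \eqref{local}. Since $\{f\leq b\}$ is compact, \eqref{decay} now follows from \eqref{growth}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
By \eqref{cocompact}, Theorem \ref{thmC} applies, so $g$ has quadratic curvature decay. By Theorem \ref{cds}, $g$ is asymptotically conical.
\end{proof}

\end{document}
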